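\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hd}{d_{\vec{H}}}
\newcommand{\gl}{\mathcal{GL}}
\newcommand{\Mod}{\mathrm{Mod}^*}
\newcommand{\Aut}{\mathrm{Aut}}

\title[Rigidity of left Hausdorff convergence]{A short proof of the rigidity of left Hausdorff convergence on geodesic lamination space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohshika and Papadopoulos showed that, for a closed orientable surface of genus at least $2$, the bijections of geodesic lamination space preserving left Hausdorff convergence form a group naturally isomorphic to the extended mapping class group. We give a short proof of this theorem. The main point is that if such a bijection fixes every simple closed geodesic, then all it can do to spiralling leaves is to exchange the two sides of certain curves. One argument covers all spiralling leaves and all genera.
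\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $S$ is a closed connected oriented hyperbolic surface of genus $g\geq 2$, and $\Mod(S)$ is its extended mapping class group. Many structures attached to $S$ are known to have no symmetries besides those coming from $\Mod(S)$. The basic example is the curve complex, by a theorem of Ivanov \cite{Iv}; others are surveyed in \cite{Pa}. Two results of this kind concern the set $\gl(S)$ of non-empty geodesic laminations on $S$. In \cite{CPP}, Charitos, Papadoperakis and Papadopoulos determined the homeomorphisms of $\gl(S)$ for the Thurston topology. In \cite{OP}, Ohshika and Papadopoulos treated the following one-sided form of Hausdorff convergence.

\begin{definition}
The \emph{left Hausdorff distance} from $\lambda$ to $\mu$ is
\[\hd(\lambda,\mu)=\inf\{\epsilon>0\mid \lambda\subset N_\epsilon(\mu)\},\]
where $N_\epsilon(\mu)$ is the $\epsilon$-neighbourhood of $\mu$ in $S$. We write $\Aut(\gl(S))$ for the group of bijections $f$ of $\gl(S)$ such that
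\[\hd(\lambda_i,\mu)\to 0\iff \hd(f(\lambda_i),f(\mu))\to 0\]
for all sequences $(\lambda_i)$ and all elements $\mu$ of $\gl(S)$.
\end{definition}

Our purpose is to give a simpler proof of their result.

\begin{theorem}[Ohshika--Papadopoulos]\label{main}
For every $g\geq 2$, the action of mapping classes on laminations defines an isomorphism
\[\Mod(S)\to\Aut(\gl(S)).\]
\end{theorem}

The frame of the proof is that of \cite{CPP, OP}. Ivanov's theorem reduces the problem to bijections which fix all simple closed geodesics, and the density of finite laminations reduces it further to leaves spiralling onto closed geodesics. The use of limits of closed geodesics to detect the direction of spiralling, and the argument for injectivity, also come from these papers.

What differs is the treatment of the spiralling leaves, which is the bulk of \cite{OP}. There, the homotopy class of a leaf is determined first, ``coherent'' and ``incoherent'' leaves are then handled by separate constructions, and genus $2$ requires further auxiliary laminations and a chain of cases ending with the connectivity of the pants graph. We replace all this by two observations. First, a count of crossings among the eighteen spiralling geodesics of a pair of pants shows that, in the complement of a pants decomposition, the bijection acts by exchanging the sides of some of the curves (Proposition \ref{pants}). Second, whether the sides of a curve are exchanged does not depend on the decomposition (Lemma \ref{independent}). No result of \cite{CPP} or \cite{OP} is used.

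Three of the tools are familiar from other contexts. Lemma \ref{order} is an instance of a general principle about compact ordered spaces in the sense of Nachbin \cite{Na}. The description of a spiralling geodesic as an arc with a sign at each end is classical, and appears in the theory of tagged arcs \cite{FST, FT}. The surgery in Lemma \ref{independent} is the ``unicorn'' version \cite{HPW} of Hatcher's surgery on arcs \cite{Ha}.

\section{Preliminaries}\label{s:pre}

A \emph{curve} means a simple closed geodesic, and a \emph{multicurve} is a non-empty union of disjoint curves. A \emph{pants decomposition} is a maximal multicurve. Two geodesics or laminations \emph{cross} if they have a transverse intersection. A lamination is \emph{minimal} if it has no proper sublamination, and \emph{finite} if all its minimal sublaminations are curves. Topological terms applied to $\gl(S)$ refer to the ordinary Hausdorff metric.

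Apart from elementary surface topology, we rely on the following four standard results.

\begin{enumerate}[(A)]
\item The space $\gl(S)$ is compact, and $\Mod(S)$ acts on it by homeomorphisms preserving inclusion \cite[Chapter 3]{CB}.
\item A finite lamination has finitely many leaves, and each end of a non-compact leaf spirals onto a closed leaf. Finite laminations are dense in $\gl(S)$ \cite[Theorems 4.2.8 and 4.2.14]{CEG}.
\item A permutation of the set of curves which preserves disjointness in both directions is induced by an element of $\Mod(S)$. The only elements of $\Mod(S)$ fixing every curve are the identity and, when $g=2$, the hyperelliptic involution $\iota$, which does fix every curve \cite{Iv}, \cite[\S 1]{Luo}.
\item Any two non-separating curves are joined by a finite sequence of non-separating curves in which consecutive terms are disjoint \cite[Theorem 4.4]{FM}.
\end{enumerate}

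\section{Actions on curves}

We begin by restating the hypothesis in more familiar terms.

\begin{lemma}\label{order}
A bijection $f$ of $\gl(S)$ belongs to $\Aut(\gl(S))$ if and only if it is a homeomorphism and both $f$ and $f^{-1}$ preserve inclusion.
\end{lemma}

\begin{proof}
The function $\hd$ is continuous, and $\hd(\lambda,\mu)=0$ exactly when $\lambda\subset\mu$. By compactness, $\hd(\lambda_i,\mu)\to0$ therefore means that every accumulation point of $(\lambda_i)$ is contained in $\mu$. This gives the ``if'' part.

Conversely, let $f\in\Aut(\gl(S))$. Constant sequences show that $f$ and $f^{-1}$ preserve inclusion. Suppose that $\lambda_i\to\lambda$ and $f(\lambda_i)\to f(\mu)$. From $\hd(\lambda_i,\lambda)\to0$ we get $\hd(f(\lambda_i),f(\lambda))\to0$, so $f(\mu)\subset f(\lambda)$. The same reasoning for $f^{-1}$ gives $\lambda\subset\mu$, and so $\lambda=\mu$. Thus the graph of $f$ is closed, and $f$ is a homeomorphism by compactness.
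\end{proof}

In particular, by (A), the homomorphism in Theorem \ref{main} is well defined. Moreover, every $f\in\Aut(\gl(S))$ preserves crossing, because two laminations cross exactly when no lamination contains both.

\begin{lemma}\label{curves}
A lamination is a curve if and only if it is minimal and is an isolated point of $\gl(S)$.
\end{lemma}

\begin{proof}
A curve is minimal, and it is isolated since a thin collar around it contains no other complete geodesic. Conversely, an isolated point is a finite lamination by (B), and a finite minimal lamination is a curve.
\end{proof}

Hence every $f\in\Aut(\gl(S))$ permutes the curves and preserves their disjointness. Let $K$ be the subgroup of $\Aut(\gl(S))$ consisting of the elements which fix every curve. From (C) we obtain the following.

\begin{corollary}\label{reduction}
For every $f\in\Aut(\gl(S))$ there is $h\in\Mod(S)$ such that $h^{-1}\circ f\in K$.
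\end{corollary}

\section{Spiralling leaves}

A \emph{spiral} is a non-compact leaf of a finite lamination. The closure $\bar\ell$ of a spiral $\ell$ consists of $\ell$ and one or two curves, its \emph{limit curves}. A geodesic crossing a limit curve of $\ell$ also crosses $\ell$, so we need not distinguish $\ell$ from $\bar\ell$ when speaking of crossing.

\begin{lemma}\label{spirals}
Every $f\in K$ fixes all multicurves and permutes the closures of spirals. The resulting permutation of the spirals, again denoted by $f$, preserves crossing and leaves the limit curves of each spiral unchanged. This permutation determines $f$.
\end{lemma}

\begin{proof}
A multicurve is the smallest lamination containing its components, so it is fixed. Since $f$ preserves inclusion and curves, it permutes the finite laminations. Among the finite laminations which are not multicurves, those minimal for inclusion are the closures of spirals, so these are permuted as well. The curves contained in $\bar\ell$ and in $f(\bar\ell)$ are the same. Finally, a finite lamination is the smallest lamination containing the closures of its leaves. The action on spirals thus determines $f$ on finite laminations, and hence everywhere by density and continuity.
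\end{proof}

We next recall how spirals are described by arcs. Let $S_C$ be the compact surface obtained by cutting $S$ along a multicurve $C$. We call its boundary components \emph{sides}, so that each curve of $C$ has two sides, and we give them the boundary orientation. Let $L(C)$ be the set of spirals disjoint from $C$ whose limit curves lie in $C$. Each end of such a spiral has a \emph{type} $(s,\pm)$, where $s$ is the side it approaches and the sign records whether it winds with or against the orientation of $s$. The types $(s,+)$ and $(s,-)$ are called \emph{opposite}.

An \emph{arc} means a properly embedded simple arc in $S_C$ which is not homotopic into the boundary; its endpoints may slide during isotopies. Removing thin collars of the sides truncates each $\ell\in L(C)$ to an arc. One recovers $\ell$ from this arc and the two signs by \emph{spinning}: in the universal cover of a component of $S_C$, a lift of the arc joins two boundary lines, the signs select an ideal endpoint of each, and the geodesic joining these two points is a lift of $\ell$.

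\begin{lemma}\label{spin}
\begin{enumerate}[(i)]
\item Two ends of opposite types cross.
\item If one sign is chosen for each side, then spinning turns every arc into a spiral, and turns disjoint arcs into spirals which do not cross.
\item Every spiral is disjoint from some pants decomposition.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the upper half-plane, lift the side to the imaginary axis, with the surface to its right. The two ends lie on geodesics with endpoints $\{u,\infty\}$ and $\{0,v\}$, where $u,v>0$. Translating the second along the axis by a deck transformation, we can make $v>u$, and then they cross.

(ii) Disjoint lifts of arcs join pairs of boundary lines which are unlinked in the cyclic order of these lines. The pairs remain unlinked when each line is replaced by its selected endpoint. So the spun geodesics cross neither themselves nor each other.

(iii) Cut $S$ along the limit curves of the spiral. A regular neighbourhood of its arc together with the sides which this arc meets is a pair of pants with homotopically non-trivial boundary components. The corresponding geodesic pair of pants contains the spiral, and its boundary extends to a pants decomposition.
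\end{proof}

Thus two distinct spirals in $L(C)$ are disjoint if and only if their arcs can be made disjoint and they have no ends of opposite types.

\section{Pants decompositions}

Let $P$ be a pants decomposition. As $P$ is a maximal multicurve, $L(P)$ consists of all the spirals disjoint from $P$.

A pair of pants contains six arcs up to isotopy: one joining each two distinct sides, and one from each side to itself. Two of them can be made disjoint unless one joins a side to itself and the other has no endpoint on that side. So a spiral in $L(P)$ is determined by the types of its ends, and each component $Q$ of $S_P$ contains eighteen spirals. There are six \emph{loops} $[x]$, with both ends of type $x$, and twelve \emph{seams} $[x,y]$, with ends of types $x,y$ on different sides. By the criterion above, the following hold within $Q$:
\begin{enumerate}[(a)]
\item any two distinct loops cross;
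\item a loop $[x]$ is disjoint from a seam $[y,z]$ exactly when $x\in\{y,z\}$;
\item a seam $[x,y]$ is disjoint from exactly four other seams, namely $[x,z]$ and $[y,z]$ for the two types $z$ on the third side.
\end{enumerate}
(One may picture the loops and the seams as the vertices and the edges of an octahedron.) Spirals in different components of $S_P$ are disjoint.

Call a seam \emph{positive} if both its signs are $+$, and let $\lambda_P$ be the union of $P$ and all the positive seams. This is a maximal lamination, since it cuts each pair of pants into two ideal triangles.

\begin{lemma}\label{twist}
Every $f\in K$ fixes $\lambda_P$.
\end{lemma}

\begin{proof}
It suffices to check the well-known fact that $\lambda_P$ is a limit of multicurves. In each pair of pants, take three disjoint arcs joining the sides in pairs. Match their endpoints along $P$ and straighten the result to a multicurve $c$. Let $T$ be the product of the left Dehn twists about the curves of $P$.

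Consider a lift of a positive seam. It lies in a lift $\tilde Q$ of a pair of pants and joins the positive endpoints of two boundary lines $A,B$ of $\tilde Q$. Some lift of a component of $c$ crosses consecutive lifts $A',A,B,B'$ of curves of $P$. The lift of $T^n$ which is the identity on $\tilde Q$ away from its boundary translates $A'$ by $n$ periods along $A$, and $B'$ by $n$ periods along $B$, in the positive directions. These translates shrink to the positive endpoints of $A$ and $B$, and a lift of a component of $T^n(c)$ crosses both. Hence every accumulation point of the sequence $(T^n(c))$ contains all the positive seams. It therefore contains $\lambda_P$, and equals $\lambda_P$ by maximality.
\end{proof}

\begin{proposition}\label{pants}
For each $f\in K$ and each pants decomposition $P$, there is a unique permutation $\pi_P$ of the sides of $P$ with the following properties.
\begin{enumerate}[(i)]
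\item If $\ell\in L(P)$ has ends of types $(s,\epsilon)$ and $(t,\delta)$, then $f(\ell)$ is the spiral in $L(P)$ with ends of types $(\pi_P(s),\epsilon)$ and $(\pi_P(t),\delta)$.
\item $\pi_P$ sends the sides of a pair of pants to the sides of a pair of pants.
\item $\pi_P$ either fixes or exchanges the two sides of each curve of $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{spirals}, $f$ permutes $L(P)$ and preserves crossing. By (a)--(c), a loop crosses $5+8=13$ elements of $L(P)$, whereas a seam crosses $4+7=11$. So $f$ permutes the loops, and we may write $f([x])=[\phi(x)]$ for a permutation $\phi$ of the types. By (a), $\phi$ sends the six types of a pair of pants to the six types of a pair of pants.

By (b), the loops crossing a seam $[x,y]$ are the four loops of its pair of pants other than $[x]$ and $[y]$. Hence $f([x,y])=[\phi(x),\phi(y)]$. Two distinct types in a pair of pants are opposite exactly when no seam joins them, so $\phi$ sends opposite types to opposite types. By Lemma \ref{twist}, $f$ permutes the positive seams, so $\phi$ preserves signs. Thus $\phi(s,\pm)=(\pi_P(s),\pm)$ for a unique permutation $\pi_P$, and (i) and (ii) hold. Property (iii) holds because a loop and its image have the same limit curve.
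\end{proof}

\begin{lemma}\label{independent}
Let $f\in K$, and let $a$ be a non-separating curve. If $\pi_P$ exchanges the sides of $a$ for one pants decomposition $P$ containing $a$, then it does so for all of them.
\end{lemma}

\begin{proof}
Let $s,t$ be the sides of $a$. For an arc $\alpha$ in $S_a$, let $\ell_\alpha$ be the spiral obtained by spinning with the sign $+$ on $s$ and the sign $-$ on $t$. Take any pants decomposition $P$ disjoint from $\ell_\alpha$; it contains $a$. By Proposition \ref{pants}, there are two possibilities:
\begin{itemize}
\item $\pi_P$ fixes $s$ and $t$, and $f(\ell_\alpha)=\ell_\alpha$;
\item $\pi_P$ exchanges $s$ and $t$, and each end of $f(\ell_\alpha)$ has type $(s,-)$ or $(t,+)$.
\end{itemize}
We call $\alpha$ \emph{fixed} or \emph{moved} accordingly. This status can be read from $f(\ell_\alpha)$, so it does not depend on $P$. Every pants decomposition containing $a$ is disjoint from some $\ell_\alpha$, namely from its loop of type $(s,+)$. It is therefore enough to show that all arcs have the same status.

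Call an arc joining $s$ to $t$ a \emph{bridge}; bridges exist since $a$ is non-separating. We show that any bridge $\beta$ and any arc $\alpha$, in general position, have the same status, by induction on the number of their intersection points.

If they are disjoint, then $\ell_\alpha$ and $\ell_\beta$ do not cross, and neither do their images. Now $f(\ell_\beta)$ has an end on each side of $a$. If the statuses differed, one of these ends would be opposite to an end of $f(\ell_\alpha)$, contradicting Lemma \ref{spin}(i).

Otherwise, follow $\alpha$ from one of its endpoints until it first meets $\beta$, and then follow $\beta$ to the side other than the one we started from. A small push makes this path a bridge $\beta'$ which is disjoint from $\beta$ and meets $\alpha$ in fewer points than $\beta$ does. Then $\beta'$ has the same status as $\beta$ by the disjoint case, and the same status as $\alpha$ by induction.
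\end{proof}

\section{Proof of the main theorem}

\begin{proposition}\label{kernel}
The group $K$ is trivial if $g\geq3$. If $g=2$, it has order two and is generated by the action of $\iota$.
\end{proposition}

\begin{proof}
Let $f$ be a non-trivial element of $K$. We first note the following.

\smallskip
$(*)$ \emph{If $\pi_P$ exchanges two sides of a curve lying in distinct pairs of pants $Q,Q'$, then $g=2$, the three curves of $P$ are non-separating, and $\pi_P$ exchanges the sides of each of them.}
\smallskip

\noindent Indeed, $\pi_P$ sends each side of $Q$ to a side of $Q'$ by Proposition \ref{pants}(ii), and by (iii) this is the other side of the same curve. So $S$ is obtained by gluing $Q$ to $Q'$ along all three sides.

By Lemma \ref{spirals}, $f$ moves some spiral. By Lemma \ref{spin}(iii) and Proposition \ref{pants}, some $\pi_P$ then exchanges the sides of a curve $a$. By $(*)$, this never happens for a separating curve, so $a$ is non-separating.

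Let $b$ be any non-separating curve disjoint from $a$; there is one since $g\geq2$. Choose a pants decomposition $P'$ containing $a$ and $b$. We can arrange that the sides of $a$ lie in distinct pairs of pants. For if they lie in the same one, its third side belongs to a separating curve, and we replace that curve by one which separates the two sides of $a$ in the four-holed sphere around it. By Lemma \ref{independent}, $\pi_{P'}$ exchanges the sides of $a$. By $(*)$, we have $g=2$, and $\pi_{P'}$ exchanges the sides of $b$ as well.

Repeating this along the sequences given by (D), and using Lemma \ref{independent}, we find that for every $P$ the permutation $\pi_P$ exchanges the sides of exactly the non-separating curves of $P$. This determines $f$ on all spirals, and so determines $f$. Thus $K$ is trivial if $g\geq3$ and has at most one non-trivial element if $g=2$.

When $g=2$, the action of $\iota$ belongs to $K$ by (C). Since $\iota$ preserves the orientation of $S$ and acts as $-1$ on $H_1(S)$, it exchanges the sides of a non-separating curve. It therefore moves any loop spiralling onto that curve, and its action is non-trivial.
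\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{kernel}, every element of $K$ is induced by a mapping class, so the homomorphism is surjective by Corollary \ref{reduction}. An element of its kernel fixes every curve, so by (C) it is the identity or, when $g=2$, possibly $\iota$. The latter is excluded by Proposition \ref{kernel}.
\end{proof}

\begin{remark}
The same proof gives the theorem of \cite{CPP} for closed surfaces. A sequence with Hausdorff limit $\lambda$ converges to $\mu$ in the Thurston topology exactly when $\mu\subset\lambda$. The second paragraph of the proof of Lemma \ref{order}, with the inclusions reversed, then shows that every homeomorphism for the Thurston topology belongs to $\Aut(\gl(S))$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CEG} R. D. Canary, D. B. A. Epstein and P. Green, Notes on notes of Thurston. In: Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. 111, Cambridge Univ. Press, 1987, 3--92.

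\bibitem{CB} A. Casson and S. Bleiler, Automorphisms of surfaces after Nielsen and Thurston. London Math. Soc. Student Texts 9, Cambridge Univ. Press, 1988.

\bibitem{CPP} C. Charitos, I. Papadoperakis and A. Papadopoulos, On the homeomorphisms of the space of geodesic laminations on a hyperbolic surface. Proc. Amer. Math. Soc. 142 (2014), 2179--2191.

\bibitem{FM} B. Farb and D. Margalit, A primer on mapping class groups. Princeton Math. Ser. 49, Princeton Univ. Press, 2012.

\bibitem{FST} S. Fomin, M. Shapiro and D. Thurston, Cluster algebras and triangulated surfaces. Part I: Cluster complexes. Acta Math. 201 (2008), 83--146.

\bibitem{FT} S. Fomin and D. Thurston, Cluster algebras and triangulated surfaces. Part II: Lambda lengths. Mem. Amer. Math. Soc. 255 (2018), no. 1223.

\bibitem{Ha} A. Hatcher, On triangulations of surfaces. Topology Appl. 40 (1991), 189--194.

\bibitem{HPW} S. Hensel, P. Przytycki and R. Webb, 1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs. J. Eur. Math. Soc. 17 (2015), 755--762.

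\bibitem{Iv} N. V. Ivanov, Automorphisms of complexes of curves and of Teichm\"uller spaces. Internat. Math. Res. Notices 1997, no. 14, 651--666.

\bibitem{Luo} F. Luo, Automorphisms of the complex of curves. Topology 39 (2000), 283--298.

\bibitem{Na} L. Nachbin, Topology and order. Van Nostrand, Princeton, 1965.

\bibitem{OP} K. Ohshika and A. Papadopoulos, Bijections of geodesic lamination space preserving left Hausdorff convergence. Monatsh. Math. 189 (2019), 507--521; arXiv:1805.00764.

\bibitem{Pa} A. Papadopoulos, Actions of mapping class groups. In: Handbook of group actions, Vol. I, Adv. Lect. Math. 31, Int. Press, 2015, 189--248.

\end{thebibliography}
\end{document}
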